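\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\qKL}{\partial P}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[A short proof of the hypercube formula]{A short proof of the hypercube formula for Kazhdan-Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blundell, Buesing, Davies, Veli\v{c}kovi\'c and Williamson found a formula
which computes Kazhdan-Lusztig polynomials of symmetric groups from
hypercubes in the Bruhat graph. We give a short and elementary proof of
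their theorem. The formula comes from following the entry $0$ of a
permutation through a single product in the Hecke algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $x<y$ be permutations of $0,1,\dots,n$, and let $L$ consist of those
elements of the Bruhat interval $[x,y]$ which have $0$ in the same position
as $x$. The main theorem of Blundell, Buesing, Davies, Veli\v{c}kovi\'c and
Williamson \cite[Theorem 3.7]{BBDVW} makes two assertions. The first is that
$L$ is a \emph{hypercube decomposition} of $[x,y]$. The second is that the
$q$-derivative of the Kazhdan-Lusztig polynomial $P_{x,y}$ is the sum of an
\emph{inductive piece}, computed inside $L$, and a \emph{hypercube piece},
computed on the hypercubes which leave $L$ at $x$. Their motivation was the
combinatorial invariance conjecture of Lusztig and Dyer. (A proof of that
conjecture has since been announced \cite{OAI}. It plays no role here.)

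The original proof uses equivariant intersection cohomology, weights and
hyperbolic localization. Gurevich and Wang \cite{GW} found an algebraic
proof of the formula, as part of a theory for all finite Coxeter groups. It
goes through the bases of Dyer and Lehrer and their duality under the
longest element, the hybrid basis of Grojnowski and Haiman, and the
determination of a family of relative $R$-polynomials. Barkley and Gaetz
\cite{BG2} obtained the formula for all hypercube decompositions satisfying
three further conditions, by means of reflection orders, Dyer's path formula
and involutions on paths. Analogues for $R$-polynomials may be found in
\cite{BG1,BM}.

In this paper we prove both assertions directly. We need only the definition
of the Kazhdan-Lusztig basis and the rank criterion for Bruhat order. Let
$m=x^{-1}(0)$, and consider right multiplication by
\[
T_{s_{m+1}}T_{s_{m+2}}\cdots T_{s_n}
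\]
in the Hecke algebra. In the standard basis, each factor offers a choice
between doing nothing and sorting two entries, the latter with weight $q-1$.
These choices are, term for term, the subsets in the hypercube piece. In the
barred standard basis, the same product moves a $0$ lying to the right of
position $m$ one step to the left, so that it cannot end in the last
position. Hence a certain coefficient vanishes, and this is the formula.
There are no paths to classify, no terms to regroup and no lengths to
compute.

\subsection{Structure of this paper}
The standard facts that we use are listed in \S\ref{sec:background}, and the
theorem is stated in \S\ref{sec:formula}. In \S\ref{sec:algebra} we prove
the formula with a sorting map in place of the hypercube map. In
\S\ref{sec:combinatorics} we show that $L$ is a hypercube decomposition and
that the two maps agree.

\subsection{Acknowledgements}
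Several ideas below come from earlier work. Gurevich and Wang \cite{GW} read
the hypercube sum as a coefficient of a product in the Hecke algebra, and
describe its terms as suprema in Bruhat order. Lemma \ref{lem:expand} is a
relative of the expansion that they use, which goes back to Dyer
\cite{Dyer}. They multiply on the left by a fixed element. Our change is to
multiply on the right by an element depending on $m$, which makes the
argument of Lemma \ref{lem:vanish} possible. The calculation in
\S\ref{sec:inductive}, and the reduction of the formula to the vanishing of
a sum of $R$-polynomials, are in \cite[\S3.1]{BG2}. The explicit hypercubes
of \S\ref{sec:cubes} are those of \cite[\S5.1]{BBDVW}, and proving their
uniqueness one diamond at a time follows \cite[\S3]{BG1}. The existence of a
greatest element in $L$ is a special case of a result on parabolic cosets
(see \cite{OR,Marietti}). We prove everything that we need from these
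sources.

\section{Bruhat order and Kazhdan-Lusztig polynomials}\label{sec:background}

\subsection{The Bruhat graph and Bruhat order}
We write $u\in S_{n+1}$ as the string $u(0)u(1)\dots u(n)$, and $\ell(u)$
for its number of inversions. Right multiplication by the transposition
$t_{(i,j)}$ exchanges the entries in positions $i$ and $j$. The simple
reflections are $s_k=t_{(k-1,k)}$ for $1\le k\le n$.

The \emph{Bruhat graph} has an edge $ut_{(i,j)}\to u$ whenever $i<j$ and
$u(i)<u(j)$, and $u\le v$ means that there is a directed path from $v$ to
$u$. Let $p(u)=u^{-1}(0)$ be the position of $0$. Going up an edge cannot
move $0$ to the left, so
\begin{equation}\label{eq:zero}
u\le v\quad\Longrightarrow\quad p(u)\le p(v).
\end{equation}

For integers $a,b$ set $r_u(a,b)=\#\{i\le a \mid u(i)\ge b\}$. The
\emph{rank criterion} \cite[Theorem 2.1.5]{BB} states that
\begin{equation}\label{eq:rank}
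u\le v\quad\Longleftrightarrow\quad r_u(a,b)\le r_v(a,b)\text{ for all }a,b.
\end{equation}
In particular $r_u$ determines $u$. If $i<j$ and $u(i)<u(j)$, then the
definition gives
\begin{equation}\label{eq:rectangle}
r_{ut_{(i,j)}}=r_u+\one_{[i,j)\times(u(i),u(j)]}.
\end{equation}
Here half-open brackets denote intervals of integers, and $\one_B$ is the
indicator function of $B$.

\subsection{The Hecke algebra}
For the following see \cite{KL} or \cite[Chapter 7]{Humphreys}. The Hecke
algebra $\HC$ has a $\ZM[q^{\pm1}]$-basis $\{T_w\}_{w\in S_{n+1}}$. We write
$h[w]$ for the coefficient of $T_w$ in $h\in\HC$. The \emph{bar involution}
is the ring involution with $\ov q=q^{-1}$ and $\ov{T_w}=T_{w^{-1}}^{-1}$.
For a simple reflection $s$ we have
\begin{align}
T_wT_s&=\begin{cases}T_{ws}&\text{if }ws>w,\\
qT_{ws}+(q-1)T_w&\text{if }ws<w,\end{cases}\label{eq:mult}\\
\ov{T_w}\,T_s&=\begin{cases}\ov{T_{ws}}&\text{if }ws<w,\\
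q\ov{T_{ws}}+(q-1)\ov{T_w}&\text{if }ws>w.\end{cases}\label{eq:barmult}
\end{align}
(The second rule follows from the first, as $\ov{T_s}\,T_s=1$ and
$T_s=q\ov{T_s}+q-1$.) The bar involution is triangular:
\begin{equation}\label{eq:triangular}
\ov{T_v}[v]=q^{-\ell(v)},\qquad \ov{T_v}[u]=0\text{ unless }u\le v.
\end{equation}
The Kazhdan-Lusztig polynomials $P_{v,y}\in\ZM[q]$ vanish unless $v\le y$.
They satisfy $P_{y,y}=1$ and
\begin{equation}\label{eq:selfdual}
\ov{C_y}=q^{-\ell(y)}C_y,\qquad\text{where }C_y=\sum_vP_{v,y}T_v.
\end{equation}

\section{The formula}\label{sec:formula}

We recall the definitions of \cite[\S3]{BBDVW}. Fix $x<y$, and let $X$ be
the full subgraph of the Bruhat graph on $[x,y]$.

\subsection{Hypercube clusters}
For a finite set $F$, let $H_F$ be the directed graph on the subsets of $F$
with edges $G\to G\setminus\{\alpha\}$ for $\alpha\in G$. A set $F$ of edges
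of $X$ with a common target \emph{spans a hypercube} if exactly one embedding
of directed graphs $\vartheta:H_F\to X$ takes $\{\alpha\}\to\emptyset$ to
$\alpha$ for each $\alpha\in F$. We then call $\vartheta(F)$ its
\emph{crown}.

Edges with a common target are partially ordered by comparing their sources.
A set $E$ of such edges \emph{spans a hypercube cluster} if each antichain in
$E$ spans a hypercube. In this case the \emph{hypercube map} $\theta$ sends
$F\subseteq E$ to the crown of $F_{\max}$, the set of maximal elements of
$F$.

\subsection{Hypercube decompositions}
A \emph{diamond} is a subgraph isomorphic to $H_{\{0,1\}}$. A full subgraph
$J\subseteq X$ is a \emph{hypercube decomposition} if:
\begin{enumerate}
\item $J=[x,z]$ for some $z\in X$;
\item $J$ is \emph{diamond complete}: if it contains three vertices of a
diamond in $X$, then it contains the fourth;
\item for each $v\in J$, the set $E_v$ of edges $u\to v$ with
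$u\in X\setminus J$ spans a hypercube cluster.
\end{enumerate}

\subsection{The two pieces}
The \emph{$q$-derivative} of $P_{x,v}$ is
\[
\qKL_{x,v}=\frac{P_{x,v}-q^{\ell(v)-\ell(x)}\ov{P_{x,v}}}{1-q}.
\]
The \emph{hypercube piece} of a hypercube decomposition $J$ is
\[
Q_{x,y,J}=q^{\ell(y)-\ell(x)-1}\,\widetilde Q_{x,y,J}(q^{-1}),\quad
\text{where}\quad
\widetilde Q_{x,y,J}=\sum_{\emptyset\ne F\subseteq E_x}
(q-1)^{|F|-1}P_{\theta(F),y}.
\]
The \emph{inductive piece} is
$I_{x,y,J}=\sum_{x\ne v\in J}\gamma_v\,\qKL_{x,v}$, where the
$\gamma_v\in\ZM[q]$ solve the unitriangular system
\begin{equation}\label{eq:gamma}
P_{u,y}=\sum_{x\ne v\in J}\gamma_vP_{u,v}\qquad(x\ne u\in J).
\end{equation}

\subsection{The theorem}
For the rest of the paper we set
\[
m=p(x),\qquad N=\{m+1,\dots,n\},\qquad L=\{v\in X\mid p(v)=m\}.
\]
By \eqref{eq:zero}, $L$ is downward closed in $X$, and $p(v)>m$ for all
$v\in X\setminus L$.

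\begin{thm}[{\cite[Theorem 3.7]{BBDVW}}]\label{thm:main}
The subgraph $L$ is a hypercube decomposition of $X$, and
\[
\qKL_{x,y}=I_{x,y,L}+Q_{x,y,L}.
\]
\end{thm}

\begin{remark}
The definition in \cite{BBDVW} also asks that $J\ne X$. For $L$ this holds
exactly when $p(y)\ne m$, which is tacitly assumed there. Our proof covers
the case $L=X$ as well.
\end{remark}

\begin{remark}
The geometric proof shows in addition that the $\gamma_v$ have non-negative
coefficients. This is not part of the theorem, and we do not reprove it.
\end{remark}

\section{Algebra of the formula}\label{sec:algebra}

\subsection{Where do the two pieces come from?}
Define a $\ZM[q^{\pm1}]$-linear map $\partial:\HC\to\QM(q)$ by
\[
\partial h=\frac{h[x]-q^{-\ell(x)}\,\ov{\ov h[x]}}{1-q}.
\]
By \eqref{eq:selfdual} we have $\partial C_v=\qKL_{x,v}$, and by
\eqref{eq:triangular} we have $\partial T_u=0$ unless $u>x$. Thus
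\begin{equation}\label{eq:sum}
\qKL_{x,v}=\sum_{x<u\le v}P_{u,v}\,\partial T_u.
\end{equation}
(This is the usual recursion in terms of $R$-polynomials.) Take $v=y$. We
will see that the terms with $u\in L$ add up to the inductive piece, and the
others to the hypercube piece.

\subsection{The inductive piece}\label{sec:inductive}
As $L$ is downward closed, \eqref{eq:sum} and \eqref{eq:gamma} give
\begin{equation}\label{eq:I}
I_{x,y,L}=\sum_{x\ne v\in L}\gamma_v\sum_{x\ne u\in L}P_{u,v}\,\partial T_u
=\sum_{x\ne u\in L}P_{u,y}\,\partial T_u.
\end{equation}

\subsection{The sorting map}
For $j\in N$ and $w\in S_{n+1}$, let $\sigma_j(w)=\max(w,wt_{(m,j)})$. Thus
$\sigma_j$ sorts the entries in positions $m$ and $j$, putting the larger in
position $m$. For $F=\{j_1<\dots<j_k\}\subseteq N$ set
\[
w_F=\sigma_{j_1}\sigma_{j_2}\cdots\sigma_{j_k}(w),\qquad w_\emptyset=w.
\]
We call $F\mapsto w_F$ the \emph{sorting map}. Set $c_k=s_{m+1}\cdots s_k$,
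with $c_m$ the identity. The string $wc_k$ is obtained from $w$ by sliding
the entry in position $m$ to position $k$.

\begin{lem}\label{lem:expand}
For all $h\in\HC$ and $w\in S_{n+1}$ we have
\[
(hT_{s_{m+1}}\cdots T_{s_n})[wc_n]=\sum_{F\subseteq N}(q-1)^{|F|}\,h[w_F].
\]
\end{lem}

\begin{proof}
Rule \eqref{eq:mult} says that, for any $g\in\HC$ and any $u$,
\[
(gT_s)[us]=g[u]+(q-1)\,g[\max(u,us)].
\]
Put $f_k(w)=(hT_{s_{m+1}}\cdots T_{s_k})[wc_k]$, so that $f_m(w)=h[w]$. For
$k>m$, the string $u=wc_{k-1}$ has $w(m)$ and $w(k)$ in positions $k-1$ and
$k$. Hence $\max(u,us_k)=\sigma_k(w)c_{k-1}$, and
\[
f_k(w)=f_{k-1}(w)+(q-1)f_{k-1}(\sigma_k(w)).
\]
Apply this for $k=n,n-1,\dots,m+1$ in turn.
\end{proof}

\subsection{The hypercube piece}
The following is the heart of the proof.

\begin{lem}\label{lem:vanish}
If $p(u)>m$, then $\sum_{F\subseteq N}(q-1)^{|F|}\,\ov{T_u}[x_F]=0$.
\end{lem}

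\begin{proof}
Let $V_i$ be the span of the $\ov{T_w}$ with $p(w)=i$, and put $k=p(u)$. By
\eqref{eq:barmult}, right multiplication by each of
$T_{s_{m+1}},\dots,T_{s_{k-1}}$ preserves $V_k$, because these reflections
fix $k$. Next, $T_{s_k}$ takes $V_k$ into $V_{k-1}$, because $ws_k<w$
whenever $w(k)=0$. Finally, $T_{s_{k+1}},\dots,T_{s_n}$ preserve $V_{k-1}$.
Therefore
\[
\ov{T_u}\,T_{s_{m+1}}\cdots T_{s_n}\in V_{k-1}.
\]
But $p(xc_n)=n>k-1$, so by \eqref{eq:zero} and \eqref{eq:triangular} the
coefficient of $T_{xc_n}$ vanishes on $V_{k-1}$. Now apply Lemma
\ref{lem:expand}.
\end{proof}

Imitating the definition of the hypercube piece, set
\[
\eta(h)=\sum_{\emptyset\ne F\subseteq N}(q-1)^{|F|-1}h[x_F]
\qquad\text{and}\qquad
Q_{\sort}=q^{\ell(y)-\ell(x)-1}\,\ov{\eta(C_y)}.
\]

\begin{prop}\label{prop:formula}
We have $\qKL_{x,y}=I_{x,y,L}+Q_{\sort}$.
\end{prop}

\begin{proof}
For $F\ne\emptyset$ we have $p(x_F)=\max F>m$. So if $p(u)\le m$, then
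$\eta(\ov{T_u})=0$ by \eqref{eq:zero} and \eqref{eq:triangular}. If
$p(u)>m$, then $\eta(\ov{T_u})=\ov{T_u}[x]/(1-q)$ by Lemma \ref{lem:vanish}.
As $T_u[x]=0$ in this case, this reads
$q^{-\ell(x)-1}\,\ov{\eta(\ov{T_u})}=\partial T_u$. Hence, by
\eqref{eq:selfdual},
\[
Q_{\sort}=q^{-\ell(x)-1}\,\ov{\eta(\ov{C_y})}
=\sum_uP_{u,y}\,q^{-\ell(x)-1}\,\ov{\eta(\ov{T_u})}
=\sum_{u\in X\setminus L}P_{u,y}\,\partial T_u.
\]
(The product $P_{u,y}\,\partial T_u$ is zero for $u\notin X$.) Add
\eqref{eq:I} and compare with \eqref{eq:sum}.
\end{proof}

\begin{ex}
Take $x=0213$ and $y=2301$, so that $P_{u,y}=1$ for $x<u\le y$. Then
\[
x_{\{1\}}=2013,\qquad x_{\{2\}}=1203,\qquad x_{\{1,2\}}=2103,
\]
and $x_F=3210\not\le y$ if $3\in F$. Thus $\eta(C_y)=1+1+(q-1)$ and
$Q_{\sort}=q+q^2$. We have $L=[x,0321]$ and $I_{x,y,L}=\qKL_{x,0321}=1+q$.
The total $1+2q+q^2$ is the $q$-derivative of $P_{x,y}=1+q$.
\end{ex}

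\section{Combinatorics of the sorting map}\label{sec:combinatorics}

Let $v\in L$. An edge from $X\setminus L$ to $v$ exchanges position $m$ with
some position $j>m$, so its source is $v_{\{j\}}$. We may therefore identify
\[
E_v=\{j\in N\mid v_{\{j\}}\le y\}.
\]
What is left of Theorem \ref{thm:main} is a statement about Bruhat order:

\begin{thm}\label{thm:comb}
The subgraph $L$ is a hypercube decomposition. For $F\subseteq N$ we have
$x_F=\theta(F)$ if $F\subseteq E_x$, and $x_F\not\le y$ otherwise.
\end{thm}

\subsection{The shape of $L$}

\begin{prop}\label{prop:shape}
The subgraph $L$ is diamond complete, and $L=[x,z]$ for some $z\in X$.
\end{prop}

\begin{proof}
If the top vertex of a diamond lies in $L$, then so does the whole diamond.
If it does not, then it has only one neighbour with $0$ in position $m$, so
a second vertex of the diamond lies outside $L$. This proves the first
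claim.

For the second, let $z$ be minimal among the upper bounds of $L$ in $X$ (of
which $y$ is one). We must show that $z\in L$. Suppose instead that
$k=p(z)>m$. Choose $i\in[m,k)$ with $z(i)$ as small as possible, and let
$z'=zt_{(i,k)}<z$. By \eqref{eq:rectangle}, $r_{z'}=r_z-\one_B$ with
$B=[i,k)\times(0,z(i)]$. Let $(a,b)\in B$ and $v\in L$. All of
$z(m),\dots,z(a)$ are at least $b$, whereas $v(m)=0$ is not. Hence
\[
r_v(a,b)\le r_v(m-1,b)+(a-m)\le r_z(m-1,b)+(a-m)=r_z(a,b)-1.
\]
By \eqref{eq:rank}, $z'$ is a smaller upper bound of $L$, a contradiction.
\end{proof}

\subsection{The sorting map and Bruhat order}
Fix $v\in L$. For $j\in N$ consider the non-empty rectangle
$B_j=[m,j)\times(0,v(j)]$, and put $B_F=\bigcup_{j\in F}B_j$.

\begin{lem}\label{lem:rect}
For all $F\subseteq N$ we have $r_{v_F}=r_v+\one_{B_F}$.
\end{lem}

\begin{proof}
We induct on $|F|$, the empty set being clear. Let $j=\min F$ and
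$G=F\setminus\{j\}$. The string $v_G$ has $v(j)$ in position $j$, and
$c=\max\{v(i)\mid i\in G\cup\{m\}\}$ in position $m$. By
\eqref{eq:rectangle}, applying $\sigma_j$ increases $r_{v_G}$ by one on
$[m,j)\times(c,v(j)]$, which is empty if $c>v(j)$. All elements of $G$
exceed $j$, so this set is $B_j\setminus B_G$.
\end{proof}

Together with \eqref{eq:rank}, the lemma has three immediate consequences:
\begin{enumerate}
\item[(a)] We have $v\le v_F$, and $v_F\le y$ if and only if
$F\subseteq E_v$. Indeed, $r_{v_F}$ is the pointwise maximum of $r_v$ and
the $r_{v_{\{j\}}}$ for $j\in F$.
\item[(b)] We have $v_{\{i\}}\le v_{\{j\}}$ if and only if
$B_i\subseteq B_j$, that is, $i\le j$ and $v(i)\le v(j)$. So the antichains
of edges in $E_v$ are the subsets on which $v$ is decreasing.
\item[(c)] For $F\subseteq E_v$ we have $v_F=v_{F_{\max}}$, because
$B_F=B_{F_{\max}}$ by (b).
\end{enumerate}

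\subsection{The sorting map and hypercubes}\label{sec:cubes}

\begin{prop}\label{prop:cube}
Let $v\in L$, and let $F\subseteq E_v$ be an antichain. Then $F$ spans a
hypercube, and its embedding $H_F\to X$ is $G\mapsto v_G$.
\end{prop}

\begin{proof}
Let $G=\{j_1<\dots<j_k\}\subseteq F$. By (a), $v_G\in X$. Put $a_i=v(j_i)$
and $a_{k+1}=0$, so that $a_1>\dots>a_{k+1}$ by (b). Every step in the
computation of $v_G$ is then an exchange, and in positions $m,j_1,\dots,j_k$
the string $v_G$ reads
\[
a_1\,a_2\,\dots\,a_k\,a_{k+1}.
\]
Elsewhere it agrees with $v$. So $G$ is the set of positions in $N$ where
$v_G$ differs from $v$, and our map is injective. The same description shows
that $v_{G\setminus\{j_i\}}$ is obtained from $v_G$ by exchanging $a_i$ and
$a_{i+1}$. Hence $v_G\to v_{G\setminus\{j_i\}}$ is an edge, and we have an
embedding.

Let $\vartheta$ be any embedding with $\vartheta(G)=v_G$ for $|G|\le1$. We
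show that $\vartheta(G)=v_G$ for all $G$, by induction on $k=|G|$. For
$k\ge2$, the vertex $\vartheta(G)$ has edges to $u=v_{G\setminus\{j_1\}}$
and to $u'=v_{G\setminus\{j_2\}}$. Write $\vartheta(G)=ut=u't'$ with
transpositions $t,t'$. The strings $u$ and $u'$ differ only in positions
$m,j_1,j_2$, where they read
\[
a_2\,a_1\,a_3\qquad\text{and}\qquad a_1\,a_3\,a_2.
\]
Thus $tt'=u^{-1}u'$ is a $3$-cycle on these positions, and so $t$ exchanges
two of them. The only increasing pair in $a_2\,a_1\,a_3$ is $a_2\,a_1$.
Since $ut>u$, this is the pair exchanged, and $\vartheta(G)=v_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comb}]
Propositions \ref{prop:shape} and \ref{prop:cube} show that $L$ is a
hypercube decomposition. For $F\subseteq E_x$ we have
$\theta(F)=x_{F_{\max}}=x_F$ by Proposition \ref{prop:cube} and (c). For all
other $F$ we have $x_F\not\le y$ by (a).
\end{proof}

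\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:comb}, $L$ is a hypercube decomposition and
\[
\eta(C_y)=\sum_{\emptyset\ne F\subseteq N}(q-1)^{|F|-1}P_{x_F,y}
=\sum_{\emptyset\ne F\subseteq E_x}(q-1)^{|F|-1}P_{\theta(F),y}
=\widetilde Q_{x,y,L}.
\]
Hence $Q_{\sort}=Q_{x,y,L}$, and the formula is Proposition
\ref{prop:formula}.
\end{proof}

\end{document}
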